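\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,dsfont,braket}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\Id}{\mathds{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem*{thmZA}{Theorem ZA}

\begin{document}

\title{Universal Hamiltonian simulators on a line of qubits with a single interaction}
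\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of Hamiltonians is a strongly universal analog simulator if its low-energy
sectors reproduce every local Hamiltonian at polynomial cost. On the square lattice,
qubits coupled by one type of interaction have this property. On a line, it has been
established for eight-level particles whose interactions change from site to site.
For qubit chains, the ground energy problem was recently proved QMA-complete, again
with several types of interaction.

We prove that one two-qubit interaction suffices on a line. If local fields may vary,
then every interaction that is not of Ising type is strongly universal, even with the
same strength on all bonds. This includes the uniform Heisenberg and XY chains, whose
ground energy problems are therefore QMA-complete. If only the bond strengths may vary
and there are no separate fields, then almost every swap-symmetric interaction is
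strongly universal, and we give an explicit one. Some spatial variation is necessary:
fully translation-invariant simulators need exponential resources in every dimension,
even when their interaction is tailored to the target.
\end{abstract}

\maketitle

An analog quantum simulator is a controllable system whose low-energy physics
reproduces that of a target Hamiltonian. A basic question is how simple such a system
can be if it must handle every target. Cubitt, Montanaro and Piddock~\cite{CMP} made
the question precise and showed that the Heisenberg and XY models on the square lattice
are universal. For targets of general connectivity, their simulations use
exponentially strong interactions. The translation-invariant simulators of
Refs.~\cite{PB,Kohler} also have exponential cost.

Zhou and Aharonov~\cite{ZA} reduced the cost to a polynomial, a property they call
\emph{strong} universality. Their 2D simulators consist of qubits and use a single
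interaction with varying strengths. Their 1D simulator is more complicated. Its
particles have eight levels, and its interactions spell out the gates of a circuit.
They asked whether a single interaction can be strongly universal in 1D, and whether
strong universality is compatible with full translation-invariance in any dimension.

Qubit chains are a difficult setting, because the usual perturbative
gadgets~\cite{KKR,OT} attach ancillas beside the existing bonds and a line has no room
for them. Gharibian, Karaiskos and Rudolph~\cite{GKR} recently overcame this difficulty
for ground energies. They reduced eight-level chains~\cite{AGIK,HNN} to qubit chains
with site-dependent XYZ interactions and local fields, which proves QMA-completeness.
They also announced a version whose interactions repeat with period 13. They asked
whether the period can be one, and in particular whether identical Heisenberg
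interactions with local fields are QMA-complete. Known hardness results for a single
interaction use richer graphs than the line~\cite{SV,PM,Hecker}.

In this work we answer all of these questions. A qubit chain with identical bonds and
adjustable fields is strongly universal for every interaction that is not of Ising type
(Theorem~\ref{thm:fields}). This is the same condition that governs the square lattice.
A qubit chain with adjustable bond strengths and no other control is strongly universal
for almost every swap-symmetric interaction (Theorem~\ref{thm:single}). Finally, full
translation-invariance rules out strong universality (Theorem~\ref{thm:nogo}).
Table~\ref{tab} compares these results with earlier ones.

\begin{table}[h]
\begin{tabular}{l|c|c|c|c}
 & lattice & levels & what varies in space & result for general targets\\ \hline
Cubitt et al.~\cite{CMP} & 2D & 2 & bond strengths & simulation, exponential cost\\
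Kohler et al.~\cite{Kohler} & 1D & $O(1)$ & nothing & simulation, exponential cost\\
Zhou--Aharonov~\cite{ZA} & 2D & 2 & bond strengths & simulation, polynomial cost\\
Zhou--Aharonov~\cite{ZA} & 1D & 8 & interactions & simulation, polynomial cost\\
Gharibian et al.~\cite{GKR} & 1D & 2 & interactions, fields & ground energy, polynomial cost\\ \hline
Theorem~\ref{thm:fields} & 1D & 2 & fields & simulation, polynomial cost\\
Theorem~\ref{thm:single} & 1D & 2 & bond strengths & simulation, polynomial cost\\
Theorem~\ref{thm:nogo} & any & $O(1)$ & nothing & exponential cost is necessary
\end{tabular}
\caption{Universal simulators and related results. Cost refers to the larger of the
particle number and the interaction energy.}
\label{tab}
\end{table}

\section{Results}

\subsection{Analog simulation and universality}

We use the framework of Refs.~\cite{CMP,ZA}.

\begin{defn}[Simulation]\label{def:sim}
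An \emph{$\eta$-local encoding} is a map
$\mathcal E(A)=V(A\otimes P+\bar A\otimes Q)V^\dag$. Here $P$ and $Q$ are locally
orthogonal ancilla projectors~\cite{CMP}, and the isometry $V$ is within $\eta$ of a
tensor product of isometries, one for each target particle. A Hamiltonian $H'$ is a
\emph{$(\Delta,\eta,\epsilon)$-simulation} of $H$ if, for some such encoding,
$\mathcal E(\Id)$ projects onto the eigenstates of $H'$ of energy at most $\Delta$, and
$\|H'\mathcal E(\Id)-\mathcal E(H)\|\le\epsilon$.
\end{defn}

We always take $\eta,\epsilon\le1$ and $\Delta\ge\|H\|+2$, so that the cutoff lies
above the encoded spectrum. As usual, a multiple of the identity may be added to any
simulator.

\begin{defn}[Strong universality]
A family is \emph{strongly universal} if it contains a
$(\Delta,\eta,\epsilon)$-simulation of every $O(1)$-local $n$-qudit Hamiltonian of norm
$\poly(n)$, with particle number, norm and construction time all
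$\poly(n,\Delta,\eta^{-1},\epsilon^{-1})$.
\end{defn}

Our starting point is the 1D result of Zhou and Aharonov. They call $H$
\emph{digitally simulable} if a circuit approximating $e^{-iHt}$ to error $\epsilon$
can be constructed in time $\poly(n,t,\epsilon^{-1})$.

\begin{thmZA}[Theorems 2 and 3 of Ref.~\cite{ZA}]
Nearest-neighbor Hamiltonians on a line of eight-level particles are strongly
universal. They also simulate all digitally simulable Hamiltonians of polynomial norm
at polynomial cost.
\end{thmZA}

Let $\vec\sigma=(X,Y,Z)$ be the Pauli matrices. For a real $3\times3$ matrix $M$, write
$[M]=\sum_{a,b}M_{ab}\,\sigma^a\otimes\sigma^b$. Every two-qubit interaction $h$ is the
sum of a unique $[M]$, one-qubit terms and a constant. We call $M$ its
\emph{bond matrix}.

\begin{defn}[2SLD interaction~\cite{CMP}]
An interaction is \emph{2SLD}, or of Ising type, if its bond matrix is $\alpha ww^T$
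for some $\alpha\in\mathbb R$ and $w\in\mathbb R^3$. Equivalently, one rotation applied
to both qubits turns its two-body part into a multiple of $Z\otimes Z$.
\end{defn}

When $h$ is fixed, algorithms are given access to the digits of its entries. This is
automatic if the entries are algebraic.

\subsection{Strongly universal qubit chains}

In our first family all bonds are identical, and the target is programmed into the
local fields.

\begin{thm}\label{thm:fields}
For every non-2SLD two-qubit interaction $h$, the family $\cU(h)$ of chains
\begin{equation}
H'=J\sum_i h_{i,i+1}+\sum_i\vec B_i\cdot\vec\sigma_i,
\qquad J>0,\quad \vec B_i\in\mathbb R^3,
\end{equation}
is strongly universal. In particular, this holds for the Heisenberg interactions
$\pm(XX+YY+ZZ)$ and the XY interactions $\pm(XX+YY)$.
\end{thm}

The condition on $h$ is necessary unless $\mathsf{QMA}=\mathsf{StoqMA}$. For 2SLD $h$,
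local rotations turn every member of $\cU(h)$ into a stoquastic transverse-field Ising
model, whose ground energy problem is in $\mathsf{StoqMA}$~\cite{BH}.

In our second family the bond strengths are the only parameters. Ref.~\cite{ZA} calls
such a family \emph{semi-translation-invariant}.

\begin{thm}\label{thm:single}
For Lebesgue-almost every two-qubit interaction $h$ that commutes with the swap, the
family $\cW(h)$ of chains
\begin{equation}
H'=\sum_i J_i\,h_{i,i+1},\qquad J_i\in\mathbb R,
\end{equation}
is strongly universal. One such interaction is
\begin{equation}
h_*=XX+2\,YY+3\,ZZ+(X+Y+Z)\otimes\Id+\Id\otimes(X+Y+Z).
\end{equation}
\end{thm}

Definition~\ref{def:regular} below gives a sufficient condition that can be checked by
diagonalizing $h$. Unlike in 2D, one cannot expect the non-2SLD condition to be enough
here. Without fields, XY chains are free-fermionic, and Heisenberg chains are stoquastic
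after local rotations.

Both families also simulate the digitally simulable targets of Theorem ZA. In addition,
the proofs give the following.

\begin{coro}\label{cor}
Let $h$ be non-2SLD with algebraic entries. Estimating the ground energy of
$\sum_ih_{i,i+1}+\sum_i\vec B_i\cdot\vec\sigma_i$ to inverse-polynomial precision is
QMA-complete. The same holds for $\sum_iJ_i(h_*)_{i,i+1}$. In both problems the
coefficients are polynomially bounded.
\end{coro}

\subsection{Semi vs.\ full translation-invariance}

A Hamiltonian is \emph{fully translation-invariant} if it is the sum of the translates
of one finite-range term over a box in $\mathbb Z^D$, with open or periodic boundaries.
If the term is fixed, a count of descriptions excludes strong
universality~\cite{PB,Kohler,ZA}. That count does not apply when the term depends on the
target, since its entries can then store many bits~\cite{Kohler}. This is the case left
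open in Ref.~\cite{ZA}.

\begin{thm}\label{thm:nogo}
Fix $D$, the local dimension and the interaction range. There is $c>0$ such that, for
all large $n$, some 1-local $n$-qubit Hamiltonian of norm $O(n^2)$ has the following
property. Each of its fully translation-invariant $(\Delta,\eta,\frac14)$-simulations
has particle number or norm at least $2^{cn}$.
\end{thm}

\section{Discussion}

Theorems~\ref{thm:fields} and~\ref{thm:single} attain the smallest lattice dimension,
local dimension, interaction range and number of interaction types at the same time.
By Theorem~\ref{thm:nogo}, the remaining spatial variation cannot be removed. That
theorem also shows that the exponential cost in Refs.~\cite{PB,Kohler} is unavoidable.

These results concern asymptotic scaling. Each eight-level particle is replaced by a
constant number of qubits, but this constant and the degree of the polynomial that
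bounds the energy are very large. We have not tried to optimize either. The ground
energy reduction of Ref.~\cite{GKR} has an explicit cost of 4229 qubits per particle.
The period-13 model announced there also keeps its fields within a constant multiple of
the coupling, whereas our ratios $|\vec B_i|/J$ grow polynomially.

Two questions remain open. Does Theorem~\ref{thm:fields} hold with $|\vec B_i|=O(J)$?
And exactly which interactions $h$, symmetric or not, make $\cW(h)$ strongly universal?

\section{Methods}

\subsection{Overview}

We write $\cF\succeq\cG$ if chains in $\cF$ simulate chains in $\cG$ with a
constant-factor increase in length and a polynomial increase in energy.
Appendix~\ref{app:tools} defines this relation precisely and shows that it is transitive
and transfers strong universality.

Let $\cN_d$ be the family of all nearest-neighbor chains of $d$-level particles. For a
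set $\mathcal M$ of $3\times3$ matrices, let $\cC(\mathcal M)$ be the qubit chains with
arbitrary fields in which each bond matrix is a nonnegative multiple of an element of
$\mathcal M$. With $I$ the $3\times3$ identity, $\cC(-I)$ and $\cC(I)$ are the
ferromagnetic and antiferromagnetic Heisenberg chains with fields. We prove
\begin{equation}\label{eq:plan}
\cW(h)\ \succeq\ \cU(h')\ \succeq\ \cC(-I)\ \succeq\ \cN_8 .
\end{equation}
The first relation holds for $h$ as in Theorem~\ref{thm:single} and a suitable non-2SLD
$h'$. The second holds for every non-2SLD $h'$.

Theorems~\ref{thm:fields} and~\ref{thm:single} follow from \eqref{eq:plan} and
Theorem ZA. Corollary~\ref{cor} follows from \eqref{eq:plan} and the QMA-completeness of
the ground energy problem for $\cN_8$~\cite{HNN}, after dividing by $J$ in the first
case. Containment in QMA is standard. Theorem~\ref{thm:nogo} is a separate packing
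argument, given in Appendix~\ref{app:nogo}. We now describe the three relations from
right to left.

\subsection{From ferromagnetic chains to arbitrary chains}

\begin{prop}\label{prop:ferro}
For every fixed $d$, $\cC(-I)\succeq\cN_d$.
\end{prop}

A block of qubits with strong ferromagnetic bonds acts as one large spin, and every
qubit in the block has equal access to it. Fields give only terms that are linear in
this spin. Our key step raises the degree. If polynomials of degree $\ell$ are available
on two adjacent spins, then second-order perturbation theory produces a term of degree
$\ell+1$ in their total spin. A constant number of repetitions gives full control of any
fixed number of levels. Neighboring blocks are then still coupled through a single
product operator. We turn it into an arbitrary interaction by using virtual levels of
different energies and inverting a Cauchy matrix.

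Two ingredients are shared with Ref.~\cite{GKR}: storing a qudit in a symmetric
subspace, and obtaining general operators as compressions of diagonal ones. That work
builds its interactions from anisotropic blocks with unequal weights. Raising the degree
lets us use isotropic bonds only. The proof is in Appendix~\ref{app:ferro}.

\subsection{From any non-2SLD interaction to ferromagnetic chains}

\begin{prop}\label{prop:any}
For every non-2SLD $h$, $\cU(h)\succeq\cC(-I)$.
\end{prop}

Mediator qubits in strong fields~\cite{OT} turn uniform bonds into adjustable ones, as
in the 2D construction of Schuch and Verstraete~\cite{SV}. Such mediators cannot increase
the rank of a bond matrix. We use them to bring every $h$ to a common form of rank one.
We then reach rank two by encoding each qubit in five, and rank three by letting the gap
of a mediator depend on its neighbors. A last gadget reverses the sign of the Heisenberg
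interaction. The proof is in Appendix~\ref{app:any}.

\subsection{Generating fields from bond strengths}

Consider a Hamiltonian $G$ on a segment of $k$ qubits with a unique ground state $\psi$,
shifted to have ground energy zero. Define its end polarizations and its end-to-end
response by
\begin{equation}\label{eq:chi}
p_a=\braket{\psi|\sigma_1^a|\psi},\qquad p'_a=\braket{\psi|\sigma_k^a|\psi},\qquad
\chi_{ab}=\re\braket{\psi|\sigma_1^a\,G^{-1}\sigma_k^b|\psi}.
\end{equation}
Throughout, the inverse of a Hamiltonian is taken to be zero on its kernel.

\begin{defn}[Regular interaction]\label{def:regular}
Let $h=[M]+\vec a\cdot(\vec\sigma_1+\vec\sigma_2)+\text{const}$, with $M=M^T$, have a
unique ground state. Let $p_0$ and $\chi_0$ be its polarization and response, and put
$u=\vec a+Mp_0$ and $T=-2M\chi_0$. We call $h$ \emph{regular} if $T$ is invertible and
$u,Tu,T^2u$ are linearly independent.
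\end{defn}

\begin{prop}\label{prop:single}
(a) If $h$ or $-h$ is regular, then $\cW(h)\succeq\cU(h')$ for some non-2SLD $h'$.
(b) The interaction $-h_*$ is regular. For almost every swap-symmetric $h$, at least one
of $\pm h$ is regular.
\end{prop}

Here the mediators are segments of seven dimers. Each logical qubit is coupled with
opposite signs to the mediators on its two sides, so their large first-order fields
cancel. Small changes in the six bonds between the dimers then steer the six components
of $p$ and $p'$, which creates arbitrary fields. The proof is in
Appendix~\ref{app:single}.

\appendix

\section{Perturbative reductions between chains}\label{app:tools}

The two lemmas of this appendix are versions of standard results~\cite{BH,CMP}. We prove
them in the form we need. A \emph{product isometry} is a tensor product of isometries,
one for each target site.

\begin{defn}
We say that $H'$ \emph{$\delta$-realizes} $H$ if there is an isometry $W$, within
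$\delta$ of a product isometry, such that
\begin{enumerate}
\item the range of $W$ is invariant under $H'$, and $\|W^\dag H'W-H\|\le\delta$;
\item $H'\ge\|H\|+1/\delta$ on the orthogonal complement of that range.
\end{enumerate}
We write $\cF\succeq\cG$ if, for every $n$-site $H\in\cG$ and $\delta\in(0,1)$, some
$H'\in\cF$ on $O(n)$ sites $\delta$-realizes $H$, with norm and construction time
$\poly(n,\|H\|,\delta^{-1})$.
\end{defn}

\begin{lemma}[Composition]\label{lem:comp}
The relation $\succeq$ is transitive. If $\cF\succeq\cG$ and $\cG$ simulates a class of
targets at polynomial cost, then so does $\cF$.
\end{lemma}

\begin{lemma}[Second-order reduction]\label{lem:pert}
Let $H_0\ge0$, and let its kernel be the range of a product isometry $W$. Let $V,F$ be
Hermitian with $W^\dag VW=0$. Suppose that $\|V\|,\|F\|\le b$ and that all nonzero
eigenvalues of $H_0$ are at least $1/b$, where $b\ge1$. Then for
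$\Lambda\ge\poly(b/\delta)$, the Hamiltonian $H'=\Lambda H_0+\sqrt\Lambda\,V+F$
$\delta$-realizes
\begin{equation}
H_{\rm eff}=W^\dag FW-W^\dag VH_0^{-1}VW .
\end{equation}
\end{lemma}

We call $W^\dag FW$ the \emph{compression} of $F$, and the case $V=0$ a
\emph{first-order} reduction.

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $H'\in\cG$ realize or simulate $H$, with half the allowed errors and, in the case of
Definition~\ref{def:sim}, twice the cutoff. The encoded subspace is a spectral subspace of
$H'$, separated from the rest by a gap of at least $1$. Let $H''\in\cF$ $\delta'$-realize
$H'$ through $W'$, and put $K=W'^\dag H''W'$. Since $\|K-H'\|\le\delta'$, the Davis--Kahan
theorem gives a unitary $U$ with $\|U-\Id\|=O(\delta')$ that carries the encoded subspace
onto the corresponding spectral subspace of $K$. Moreover,
$\|U^\dag KU-H'\|=O(\delta'(1+\|H'\|))$. Compose the first isometry with $W'U$. The errors
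and the energy bound on the remaining states deteriorate by $O(\delta'(1+\|H'\|))$, and
the states outside the range of $W'$ have energy at least $1/\delta'$. Product isometries
compose to product isometries, so an inverse-polynomial $\delta'$ suffices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pert}]
Put $P=WW^\dag$, $Q=\Id-P$ and $H_1=\sqrt\Lambda V+F$. Then
$\|H_1\|\le v:=2b\sqrt\Lambda$, and $\Lambda H_0$ has gap at least $g:=\Lambda/b$. For
small $v/g$, the spectrum of $H'$ splits into a part in $[-v,v]$ and a part in
$[g-v,\infty)$. By the Davis--Kahan theorem, the lower spectral subspace is the range of
$P+\Xi$, where $\Xi=Q\Xi P$ and $\|\Xi\|=O(v/g)$. Its invariance reads
\begin{equation}
H'(P+\Xi)=(P+\Xi)A,\qquad A=PH_1P+PH_1\Xi .
\end{equation}
The $Q$ component of this equation is $\Lambda H_0\Xi=-QH_1P-QH_1\Xi+\Xi A$. Hence
$\Xi=-(\Lambda H_0)^{-1}H_1P+O(v^2/g^2)$. Let $B=P+\Xi^\dag\Xi$. The isometry
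$(P+\Xi)B^{-1/2}W$ is within $O(v/g)$ of $W$, and it pulls $H'$ back to
\[
W^\dag B^{1/2}AB^{-1/2}W=W^\dag AW+O(v^3/g^2)=H_{\rm eff}+O(b^5/\sqrt\Lambda).\qedhere
\]
\end{proof}

Below, each use of Lemma~\ref{lem:pert} treats the whole chain in parallel, and the number
of uses is independent of $n$. The fixed constants in our gadgets can be chosen algebraic
over the entries of $h$. All other coefficients come from linear algebra on matrices of
constant size. A Hamiltonian within $\delta$ of $H$ $\delta$-realizes $H$, so
Lemma~\ref{lem:comp} covers rounding errors. For the same reason, we may assume that
nonnegative bond weights in a target are at least inverse-polynomial.

\section{Proof that ferromagnetic Heisenberg chains simulate all chains}\label{app:ferro}

Let $\cH_N$ be the symmetric subspace of $N$ qubits, with spin operator
$\vec S=\frac12\sum_j\vec\sigma_j$. Under rotations, the operators on $\cH_N$ decompose as
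$\cT_0\oplus\dots\oplus\cT_N$. Here $\cT_k$ is the irreducible representation of spin $k$,
generated by $(S^+)^k$. The polynomials in $\vec S$ of degree at most $\ell$ form
$\cT_0\oplus\dots\oplus\cT_\ell$. We use two intermediate families:
\begin{itemize}
\item For $\ell\le N$, $\cP(N,\ell)$ consists of the chains
$-\sum_it_i\,\vec S_i\cdot\vec S_{i+1}+\sum_iF_i$ with sites $\cH_N$. Here $t_i\ge0$, and
$F_i$ is a Hermitian polynomial in $\vec S_i$ of degree at most $\ell$.
\item $\cI_D$ consists of the chains $-\sum_iA_i\otimes A_{i+1}+\sum_iF_i$ with sites
$\CC^D$. Here $A_i$ and $F_i$ are arbitrary Hermitian operators on site $i$.
\end{itemize}

\begin{lemma}[Raising the degree]\label{lem:degree}
For $1\le\ell\le N$, there is $N'\ge2N$ with $\cP(N,\ell)\succeq\cP(N',\ell+1)$.
\end{lemma}

\begin{lemma}[Full on-site control]\label{lem:onsite}
If $N\ge6D$, then $\cP(N,6D)\succeq\cI_D$.
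\end{lemma}

\begin{lemma}[Arbitrary bonds]\label{lem:cauchy}
If $D=d(1+2d^2)$, then $\cI_D\succeq\cN_d$.
\end{lemma}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:ferro}}]
We have $\cC(-I)=\cP(1,1)$. Let $D=d(1+2d^2)$. Apply Lemma~\ref{lem:degree} a total of
$6D-1$ times, and then apply Lemmas~\ref{lem:onsite} and~\ref{lem:cauchy}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
\emph{Merging spins.} On a block of $r$ sites $\cH_N$, let
\begin{equation}\label{eq:merge}
H_0=\sum_{j=1}^{r-1}\big(N^2/4-\vec S_j\cdot\vec S_{j+1}\big)\ge0 .
\end{equation}
Each term vanishes exactly on the states that are symmetric in its $2N$ qubits. So the
kernel of $H_0$ is $\cH_{rN}$, and we let $W$ be its inclusion. Write
$(N)_k=N(N-1)\cdots(N-k+1)$. All products of $k$ raising operators on distinct qubits have
the same compression. Counting these products gives, for $i\ne j$ and $k+l\le rN$,
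\begin{equation}\label{eq:count}
W^\dag(S_i^+)^k(S_j^+)^lW=\frac{(N)_k(N)_l}{(rN)_{k+l}}\,(S^+)^{k+l}.
\end{equation}
The compression $\Phi(O)=W^\dag O_jW$ of a one-site operator is independent of $j$ and
commutes with rotations. By \eqref{eq:count}, it maps $\cT_k$ bijectively onto $\cT_k$ for
$k\le N$, and $\Phi(\vec S)=\vec S/r$. So merging keeps every on-site term of degree at most
$\ell$ available, and it only rescales the Heisenberg bonds between blocks.

\emph{One term of higher degree.} Take $r=2$. For $O$ of degree at most $\ell$, put
$\hat O=O\otimes\Id-\Id\otimes O$. Then $W^\dag\hat OW=0$. Consider the symmetric
complex-bilinear map
\begin{equation}
\beta(O,O')=-\tfrac12W^\dag\big(\hat OH_0^{-1}\hat O'+\hat O'H_0^{-1}\hat O\big)W .
\end{equation}
The operators $\hat S^a$ form a vector operator with zero compression. They therefore map
the multiplet of total spin $N$ into that of total spin $N-1$, on which $H_0=N$. Using
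\eqref{eq:count} and $(N)_{\ell+1}-N(N)_\ell=-\ell(N)_\ell$, we find
\begin{equation}
\beta\big((S^+)^\ell,S^+\big)
=-\frac1NW^\dag\big((S_1^+)^\ell-(S_2^+)^\ell\big)(S_1^+-S_2^+)W
=\frac{2\ell\,(N)_\ell}{N\,(2N)_{\ell+1}}\,(S^+)^{\ell+1}.
\end{equation}
This is a nonzero element of $\cT_{\ell+1}$. By polarization, there is a Hermitian $O$ of
degree at most $\ell$ for which $\beta(O,O)$ has a nonzero component in $\cT_{\ell+1}$. Let
$E$ be the traceless part of $\beta(O,O)$.

\emph{All terms of higher degree.} Let $\mathcal L$ be the real span of the rotated copies
of $E$. The $\cT_k$ are irreducible and inequivalent, so $\mathcal L$ contains every
Hermitian element of $\cT_{\ell+1}$. The rotated copies also generate $\mathcal L$ as a
convex cone. Otherwise some nonzero linear functional on $\mathcal L$ would be nonnegative
on all of them. Their Haar average is zero, so this functional would vanish on all of them,
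which is a contradiction. Now express a basis of $\mathcal L$ and its negative in this cone.
This gives fixed rotated copies $E_1,\dots,E_r$ such that each $F'\in\mathcal L$ equals
$\sum_j\lambda_jE_j$ with $0\le\lambda_j\le O(\|F'\|)$.

We finish with two reductions. In the first, merge the sites in pairs, and let $V$ act on
each pair as $\sqrt\lambda$ times a rotated copy of $\hat O$. Different terms of $V$ excite
different pairs, so there are no cross terms. Lemma~\ref{lem:pert} yields ferromagnetic
chains with sites $\cH_{2N}$, where each site carries any term of degree at most $\ell$ plus
any one term $\lambda E_j$ with $\lambda\ge0$. In the second, merge these sites in blocks of
$r$ at first order, placing $\lambda_jE_j$ on the $j$th site of a block. These terms compress
to $\Phi(F')$. Since $\ell+1\le2N$, this covers every Hermitian element of $\cT_{\ell+1}$ on
$\cH_{2rN}$.
\end{proof}

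\begin{proof}[Proof of Lemma~\ref{lem:onsite}]
Let $m=N/2-S^z$, which has eigenvalues $0,\dots,N$. Apply a first-order reduction with the
penalty $\prod_{j=0}^{2D-1}(m-2j)^2$ on each site. This keeps the $2D$ levels
$m=0,2,\dots,4D-2$. Each matrix unit on these levels is the compression of
$(S^\pm)^{2k}f(m)$ for some $k<2D$ and some interpolating polynomial $f$ of degree less than
$2D$. So degree $6D$ provides all on-site terms.

The operators $S^x$ and $S^y$ change the parity of $m$ and compress to zero. Up to a constant,
$S^z$ compresses to $\zeta=2D-1-m$, whose eigenvalues are $\pm1,\pm3,\dots,\pm(2D-1)$. We thus
obtain the chains $-t\sum_i\zeta_i\zeta_{i+1}$ with arbitrary on-site terms.

Choose $t=1+\max_i\|A_i\|^2$. Let $A_i/\sqrt t$ have orthonormal eigenvectors $v_k$ and
eigenvalues $a_k\in[-1,1]$, for $1\le k\le D$. Define an isometry by
\begin{equation}
W_iv_k=\cos\theta_k\ket{\zeta=2k-1}+\sin\theta_k\ket{\zeta=1-2k},
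\qquad(2k-1)\cos2\theta_k=a_k .
\end{equation}
Then $W_i^\dag\zeta W_i=A_i/\sqrt t$. A first-order reduction with penalties
$\Id-W_iW_i^\dag$ and on-site terms $W_iF_iW_i^\dag$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cauchy}]
Let $r=d^2$. Fix a basis $G_1,\dots,G_r$ of the Hermitian $d\times d$ matrices that consists
of positive matrices, and set $G_{r+k}=G_k$. Each site is $\CC^d$ tensored with a register with
basis $\ket0,\dots,\ket{2r}$. Let $H_0$ give energy $k$ to $\ket k$ on every site. Let
$K_i=\{1,\dots,r\}$ for $i\equiv0$ and $K_i=\{r+1,\dots,2r\}$ for $i\equiv2\pmod4$. With
$\tau_k=\ket k\!\bra0+\ket0\!\bra k$, define
\begin{equation}
A_i=\sum_{k\in K_i}\sqrt{G_k}\otimes\tau_k\quad(i\text{ even}),\qquad
A_j=\sum_{l=1}^{2r}\sqrt{B_{j,l}}\otimes\tau_l\quad(j\text{ odd}),
\end{equation}
where the matrices $B_{j,l}\ge0$ are still to be chosen. Take $V=-\sum_iA_i\otimes A_{i+1}$.
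Each term excites exactly its own two sites, so there are no cross terms. The second-order term
between an even site $i$ and an odd neighbor $j$ is
\begin{equation}
-\sum_{k\in K_i}G_k\otimes\sum_{l=1}^{2r}\frac{B_{j,l}}{k+l}.
\end{equation}

Expand the target interaction on this bond as $\sum_{k\in K_i}G_k\otimes C_{j,k}$. The two
neighbors of $j$ have disjoint index sets, so this defines Hermitian matrices
$C_{j,1},\dots,C_{j,2r}$. We use zero for a missing neighbor. The Cauchy matrix $(1/(k+l))$ is
invertible, because it is the Gram matrix of the functions $e^{-kx}$ on $(0,\infty)$. So we can
solve $\sum_lB^0_{j,l}/(k+l)=-C_{j,k}$ for Hermitian $B^0_{j,l}$. Put
$B_{j,l}=B^0_{j,l}+\|B^0_{j,l}\|\Id\ge0$. This reproduces the target bonds up to on-site terms on
the even sites. We use $F$ to cancel those terms and to supply the on-site terms of the target.
\end{proof}

\section{Proof that every non-2SLD interaction simulates ferromagnetic chains}\label{app:any}

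Let $\cC_{xz}$ be the family of qubit chains with arbitrary fields whose bonds are arbitrary
real combinations of $XX$, $XZ$, $ZX$ and $ZZ$.

\begin{lemma}[Reduction to rank one]\label{lem:one}
If $h$ is non-2SLD, then $\cU(h)\succeq\cC(\pm rl^T)$ for some linearly independent unit vectors
$r,l$.
\end{lemma}

\begin{lemma}[From rank one to rank two]\label{lem:two}
For linearly independent unit vectors $r,l$, we have $\cC(\pm rl^T)\succeq\cC_{xz}$.
\end{lemma}

\begin{lemma}[From rank two to Heisenberg bonds]\label{lem:three}
$\cC_{xz}\succeq\cC(I)\succeq\cC(-I)$.
\end{lemma}

Proposition~\ref{prop:any} follows from these three lemmas by transitivity. Their proofs use one
gadget repeatedly, which we describe first.

\subsection{The mediator rule}

Let $G$ be a fixed segment of $k$ qubits as in \eqref{eq:chi}. Place it between two logical qubits
$q,q'$, and attach it with bond matrices $A,B$. For $t>0$, add $2G/t$ to $H_0$, and add
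\begin{equation}\label{eq:medV}
\vec\sigma_q^{\,T}A(\vec\sigma_1-p)+(\vec\sigma_k-p')^TB\,\vec\sigma_{q'}
\end{equation}
to $V$. The subtracted terms are fields. Expression \eqref{eq:medV} has zero compression and
excites only its own mediator, so different mediators give no cross terms. Its second-order term is
\begin{equation}\label{eq:med}
-t\,[A\chi B]_{q,q'}+\text{one-qubit terms}+\text{const}.
\end{equation}
We use $F$ to correct the one-qubit terms and to supply any bonds that have no mediator. Hence
\begin{equation}\label{eq:rule}
A,B\in\mathcal M,\quad G\in\cC(\mathcal M)\quad\Longrightarrow\quad
\cC(\mathcal M)\succeq\cC(\mathcal M\cup\{-A\chi B\}).
\end{equation}

For a unit vector $e$, the one-qubit mediator $G=(\Id-e\cdot\vec\sigma)/2$ has
$\chi=\Pi_e:=I-ee^T$. Let $M$ be the bond matrix of $h$. If we put a one-qubit mediator on every
bond and take $A=B=M$, then all physical bonds have the same weight $\sqrt\Lambda$. Therefore
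\begin{equation}\label{eq:uniform}
\cU(h)\succeq\cC\big(\{-M\Pi_eM:|e|=1\}\big).
\end{equation}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Since $\cC(M')$ contains $\cU([M'])$, we may induct on the rank of $M$.

If $M$ has rank one, then $M=c\,rl^T$ with unit vectors $r,l$. They are independent because $h$ is
non-2SLD, so $\gamma=r\cdot l$ lies in $(-1,1)$. For $e\propto r\pm l$ we have
$l^T\Pi_er=(\gamma\mp1)/2$. These two numbers have opposite signs, so \eqref{eq:uniform} provides
both $rl^T$ and $-rl^T$.

If $M$ has rank two, let $w$ be a unit vector in its column space. Choose $e$ in that space
orthogonal to $w$. Then $M\Pi_eM=(Mw)(M^Tw)^T$. On the column space, $M^T$ is injective and $M$ is
not identically zero. So we can choose $w$ there with $Mw\ne0$, and then $w'$ with $Mw'\ne0$ and
$M^Tw'$ independent of $Mw$. Combine the bonds for $w$ and $w'$ by \eqref{eq:rule}, using a
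one-qubit mediator with $(M^Tw)^T\Pi_eMw'\ne0$. The result is a nonzero multiple of
$(Mw)(M^Tw')^T$, which is non-2SLD and has rank one.

If $M$ has rank three, then $-M\Pi_eM$ has rank two.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Put $R=r\cdot\vec\sigma$, $L=l\cdot\vec\sigma$ and $\gamma=r\cdot l$. We may use the bonds
$R_jL_{j+1}$ with any real weights. After a global rotation, $R=\cos\alpha\,Z+\sin\alpha\,X$ and
$L=ZRZ$. Define the \emph{mirror image} of a segment by reversing its order and conjugating every
qubit by $Z$. This operation preserves the allowed bonds. We encode each logical qubit in five
qubits, numbered $1$ to $5$.

\emph{Step 1: a degenerate core.} On qubits $2,3,4$, consider
\begin{equation}
K=\frac{1-R_2}2(2+L_3)+(2+R_3)\frac{1-L_4}2+\mu L_2+\nu R_4+c_0+c_1X_3+c_2Z_3 .
\end{equation}
When all five parameters vanish, $K$ is nonnegative with gap at least $1$, and its kernel is
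$\ket{R=1}\otimes\CC^2\otimes\ket{L=1}$. For small parameters, its two lowest levels span the range
of a real isometry $W$ that depends analytically on them. The matrix $W^\dag KW$ is real symmetric,
and its derivatives in $c_0,c_1,c_2$ at the origin are $\Id,X,Z$. By the implicit function theorem,
there are unique small analytic functions $c_j(\mu,\nu)$ for which $W^\dag KW=0$. With this choice,
$K\ge0$ has a two-dimensional kernel. The compressions $W^\dag\sigma_3^aW$ are close to $\sigma^a$,
so fields on qubit $3$ provide all logical fields.

\emph{Step 2: choosing $\mu$ and $\nu$.} Let $m_j=W^\dag R_4K^jR_4W$. We claim that $\Id,m_1,m_3$
are linearly independent when $\nu=0$ and $\mu\ne0$ is small.

In this case $L_4$ is conserved. Let $K_0$ be the restriction of $K$ to $L_4=1$. Without the $c_j$
terms, $K_0$ conserves $L_3$. For $L_3=\pm1$, it acts on qubit $2$ as $(2\pm1)(1-R)/2+\mu L$. These
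two operators have distinct gaps $g_\pm=2\pm1+O(\mu)$. Their real ground states $\phi_\pm$ have Bloch
vectors along $(2\pm1)r/2-\mu l$, so they can be chosen with overlap $\kappa\in(0,1)$. A function of
$L_3$ cancels both ground energies, and by uniqueness it equals $c_0+c_1X_3+c_2Z_3$. In a suitable
logical basis, therefore,
\begin{equation}
W\ket\pm=\phi_\pm\otimes\ket{L=\pm1}\otimes\ket{L=1}.
\end{equation}
In the eigenbasis of $L$, the operator $R$ has off-diagonal entries $\sqrt{1-\gamma^2}$. In the sector
$L_4=-1$ we have $K=K_0+R_3+2$. It follows that $m_j=(1-\gamma^2)W^\dag(K_0+R_3+2)^jW$ for $j\ge1$,
where $K_0$ acts on qubits $2,3$. Using $K_0W=0$, we get
\begin{equation}
m_1=(1-\gamma^2)(2+\tilde R),\qquad m_3=(1-\gamma^2)(14+13\tilde R+\Gamma),
\end{equation}
where
\begin{equation}
\tilde R=W^\dag R_3W,\qquad
\Gamma=W^\dag R_3K_0R_3W=(1-\gamma^2)(1-\kappa^2)\diag(g_-,g_+).
\end{equation}
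The matrix $\tilde R$ has the nonzero off-diagonal entry $\kappa\sqrt{1-\gamma^2}$, while $\Gamma$ is
diagonal and not a multiple of $\Id$. This proves the claim.

The determinant of $(\Id,m_1,m_3)$ in the space of real symmetric matrices is thus a nonzero analytic
function of $(\mu,\nu)$. By mirror symmetry, the same holds with $L_2$ in place of $R_4$. Fix a small
pair $(\mu,\nu)$ at which neither determinant vanishes.

\emph{Step 3: coupling the blocks.} For a small fixed $\lambda\ne0$, the block Hamiltonian is
\begin{equation}
K+\frac{1-R_1}2(1+\lambda L_2)+(1+\lambda R_4)\frac{1-L_5}2\ \ge0 .
\end{equation}
Its kernel is $\ket{R=1}\otimes\operatorname{range}(W)\otimes\ket{L=1}$. Let $H_0$ consist of this
block alternating with its mirror image, which carries the mirrored encoding. At the $i$th junction,
$V$ couples the last qubit of one block to the first qubit of the next by
$\sqrt{t_i}\,(R-\gamma)\otimes(L-\gamma)/(1-\gamma^2)$.

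On the kernel, this term flips both end qubits with amplitude $\pm1$. Since $H_0$ conserves which end
qubits are flipped, there are no cross terms between junctions. The two blocks at a junction are mirror
images of each other. Writing $x^{-1}=\int_0^\infty e^{-\tau x}d\tau$, we obtain the second-order term
$-t_i\int_0^\infty C(\tau)\otimes C(\tau)\,d\tau$. Here $C$ alternates between
\begin{equation}
C_1(\tau)=W^\dag e^{-\tau(K+1+\lambda R_4)}W\quad\text{and}\quad
C_2(\tau)=W^\dag e^{-\tau(K+1+\lambda L_2)}W .
\end{equation}
These matrices are real, so their traceless parts are $v_1(\tau)\cdot\vec\sigma$ and
$v_2(\tau)\cdot\vec\sigma$ with $v_1,v_2$ in the $xz$ plane. Differentiating at $\tau=0$ shows that the
span of the matrices $C_1(\tau)$ contains $\Id$ and
\begin{equation}
W^\dag(K+\lambda R_4)^{j+2}W=\lambda^2\big(m_j+O(\lambda)\big),\qquad j=1,3 .
\end{equation}
By Step 2, the vectors $v_1(\tau)$ span the plane if $\lambda$ is small enough. The same holds for
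$v_2(\tau)$. Hence $A_k=\int_0^\infty v_kv_k^T\,d\tau$ is positive definite on the plane for $k=1,2$. We
have obtained all chains with arbitrary fields whose bond matrices alternate between $-t_iA_1$ and
$-t_iA_2$.

\emph{Step 4: arbitrary bonds in the plane.} In this step all matrices are restricted to the $xz$ plane.
Use every second qubit as a one-qubit mediator. By \eqref{eq:med}, the new bond matrices are
$-A_1\Sigma A_2$, where $\Sigma$ is the restriction of $t\Pi_e$. By the choice of $t$ and $e$, $\Sigma$
can be any positive definite matrix.

Let the target have bond matrices $M_i$. After an inverse-polynomial change, they are invertible with
polynomially bounded inverses. We construct orthogonal matrices $O_i$ from left to right, starting from
the identity. Given $O_i$, put
\begin{equation}
\Theta=A_1^{-1}O_iM_iM_i^TO_i^TA_1^{-1},\qquad
\Sigma=A_2^{-1}(A_2\Theta A_2)^{1/2}A_2^{-1}.
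\end{equation}
Then $\Sigma A_2^2\Sigma=\Theta$, so $B=-A_1\Sigma A_2$ satisfies $BB^T=(O_iM_i)(O_iM_i)^T$. Hence
$B=O_iM_iO_{i+1}^T$ for an orthogonal $O_{i+1}$. Each $O_i$ extends to a rotation of $\mathbb R^3$, so the
resulting chain equals the target up to one-qubit unitaries. Rounding $O_{i+1}$ before the next step
affects only bond $i$, so errors are not amplified along the chain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
\emph{Antiferromagnetic bonds.} Put a qubit $m$ between each pair of neighbors $q,q'$, and let
$\hat n=\ket1\!\bra1$. For $\omega>0$, take
\begin{equation}
H_0=\sum_m\hat n_m(1+\omega\hat n_q+\omega\hat n_{q'}),\qquad
V=\sum_m\sqrt{t_m}\,X_m(X_q-X_{q'}).
\end{equation}
Both lie in $\cC_{xz}$. The kernel of $H_0$ has every mediator in $\ket0$, and its gap is $1$. Let
$\ket{\rm s}$ be the singlet. The second-order term of mediator $m$ is
\begin{equation}
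-t_m(X_q-X_{q'})\big(\ket{00}\!\bra{00}+O(1/\omega)\big)(X_q-X_{q'})
=-2t_m\ket{\rm s}\!\bra{\rm s}+O(t_m/\omega).
\end{equation}
Since $-2\ket{\rm s}\!\bra{\rm s}=([I]-\Id)/2$, a polynomially large $\omega$ gives
$\cC_{xz}\succeq\cC(I)$.

\emph{Ferromagnetic bonds.} Call a matrix \emph{available} if it arises from $I$ by finitely many uses of
\eqref{eq:rule} and positive rescalings. The available set is invariant under conjugation by rotations.
The singlet mediator $G=(3+[I])/4$, familiar from Refs.~\cite{MDH,PM}, has $\chi=-I$. So the available set
is closed under products.

One-qubit mediators give $-\Pi_{\hat z}$, and then $-\Pi_{\hat z}\Pi_e\Pi_{\hat z}$. For
$e=(0,\sqrt{5/6},\sqrt{1/6})$, the latter is $-\diag(1,\frac16,0)$. We may therefore use the mediator
\begin{equation}
G=13-6X_1X_2-Y_1Y_2-6Z_1-6Z_2 .
\end{equation}
Its ground state is $(5\ket{00}+\ket{11})/\sqrt{26}$, with energy $0$. The states
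$(\ket{01}\pm\ket{10})/\sqrt2$ have energies $6$ and $20$, and the remaining state has energy $26$.
Substitution in \eqref{eq:chi} shows that $\chi$ is diagonal, with
\begin{equation}
\chi_{xx}=\frac1{13}\Big(\frac96-\frac4{20}\Big)=\frac1{10},\qquad
\chi_{yy}=\frac1{13}\Big(\frac46-\frac9{20}\Big)=\frac1{60},\qquad
\chi_{zz}=\frac1{26}\Big(\frac5{13}\Big)^2 .
\end{equation}
Taking $A=B=I$ shows that $-\chi$ is available. So are its conjugates under cyclic permutations of the
axes. The product of these three matrices is $-(\det\chi)I$, and $\det\chi>0$.
\end{proof}

\section{Proof that bond strengths can replace fields}\label{app:single}

\begin{lemma}[A steerable mediator]\label{lem:steer}
Let $h$ be regular. On 14 qubits, consider
\begin{equation}
G(s)=\sum_{j=1}^7h_{2j-1,2j}+\sum_{j=1}^6s_j\,h_{2j,2j+1},
\end{equation}
shifted to have ground energy zero. Let $s_1=\dots=s_6=\theta$ with $\theta>0$ sufficiently small. Then
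the ground state is unique, $p=p'$, the response $\chi$ is invertible, and the Jacobian
$\partial(p,p')/\partial s$ is invertible.
\end{lemma}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:single}(a)}]
Since $\cW(h)=\cW(-h)$, assume that $h$ is regular. Fix $G$ as in Lemma~\ref{lem:steer}. Put a copy of $G$
between any two neighboring logical qubits, and one at each end of the chain. Let $H_0$ be the sum of $2G/t$
over all copies, where $t>0$ is the desired bond strength. Let $V$ consist of the following terms:
\begin{itemize}
\item $+h$ on the bond to the right of each logical qubit, and $-h$ on the bond to its left;
\item $\sum_jy_jh_{2j,2j+1}$ inside each mediator, with a separate $y\in\mathbb R^6$ for each mediator;
\item a constant.
\end{itemize}
Then $\Lambda H_0+\sqrt\Lambda V$ belongs to $\cW(h)$.

Up to constants, the two bonds at a logical qubit compress to $(\vec a+Mp)\cdot\vec\sigma$ and
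$-(\vec a+Mp')\cdot\vec\sigma$. These cancel because $p=p'$. With the right constant, $V$ is therefore a sum
of one term per mediator, each with zero compression. For the mediator between $q$ and $q'$, this term is
\begin{equation}
(\vec a+M\vec\sigma_q)\cdot(\vec\sigma_1-p)-(\vec a+M\vec\sigma_{q'})\cdot(\vec\sigma_{14}-p')
+\sum_jy_j\big(h_{2j,2j+1}-\braket{h_{2j,2j+1}}\big).
\end{equation}
For the two end mediators, one of the first two summands is absent. First-order perturbation theory for the
ground state gives $\partial p/\partial s_j=-2\re\braket{\psi|\vec\sigma_1G^{-1}h_{2j,2j+1}|\psi}$, and
similarly for $p'$. The second-order term of the mediator is thus
\begin{equation}
t\,[M\chi M]_{q,q'}+\frac t2\sum_jy_j\Big(\vec\sigma_q\cdot M\frac{\partial p}{\partial s_j}
-\vec\sigma_{q'}\cdot M\frac{\partial p'}{\partial s_j}\Big),
\end{equation}
plus a constant and fields that do not depend on $y$. Regularity implies that $M$ is invertible, and the
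Jacobian is invertible by Lemma~\ref{lem:steer}. So a polynomially bounded $y$ sets the fields on $q$ and $q'$
to any desired values. Lemma~\ref{lem:pert}, with $F$ a constant, gives $\cW(h)\succeq\cU([M\chi M])$. The
matrix $M\chi M$ has rank three, so this interaction is non-2SLD.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steer}]
Near $s=0$, the ground state is unique and analytic in $s$. When all $s_j$ are equal, reflection symmetry
gives $p=p'$.

For any segment, add probe fields $x\cdot\vec\sigma$ on the first qubit and $x'\cdot\vec\sigma$ on the last.
Its ground energy $E$ satisfies $\nabla_xE=p$, $\nabla_{x'}E=p'$ and
$\partial_{x_a}\partial_{x'_b}E=-2\chi_{ab}$. Now join a left segment $A$ to a right segment $B$ by a bond
$\xi h$. At $\xi=0$ the ground state is a product, so the Hellmann--Feynman theorem gives
\begin{equation}
\partial_\xi E=p'_A(x)^TM\,p_B(x')+\vec a\cdot\big(p'_A(x)+p_B(x')\big)+\text{const}.
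\end{equation}
Differentiating in the probe fields shows that the joined segment satisfies, at $\xi=0$,
\begin{equation}\label{eq:join}
\partial_\xi p=-2\chi_A(\vec a+Mp_B),\qquad\partial_\xi\chi=-2\chi_AM\chi_B .
\end{equation}

If some $s_i$ vanishes, the segment $G(s)$ falls into two parts. Then $\chi=0$, and $p$ is independent of $s_j$
for $j>i$. Hence $\chi$ is divisible by $s_1\cdots s_6$, and $\partial p/\partial s_j$ is divisible by
$s_1\cdots s_{j-1}$. Applying \eqref{eq:join} to one dimer at a time gives the leading coefficients:
\begin{equation}
\chi=s_1\cdots s_6\big(\chi_0T^6+O(|s|)\big),\qquad
\frac{\partial p}{\partial s_j}=s_1\cdots s_{j-1}\big(-2\chi_0T^{j-1}u+O(|s|)\big).
\end{equation}
The reflected formula holds for $\partial p'/\partial s_{7-j}$. Since $T$ is invertible, so is $\chi_0$, and
hence so is $\chi$ for small $\theta>0$.

For $j=1,2,3$, divide columns $j$ and $7-j$ of the Jacobian by $\theta^{j-1}$. The entries from
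$\partial p'/\partial s_j$ and $\partial p/\partial s_{7-j}$ become $O(\theta^{7-2j})$ and tend to zero. Up to
the order of its columns, the rescaled Jacobian therefore tends to a block-diagonal matrix with two blocks
$-2\chi_0\,(u,Tu,T^2u)$. This limit is invertible by regularity.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:single}(b)}]
\emph{The example.} Label triplet states by $\ket w=\sum_aw_a\sigma_1^a\ket{\rm s}$, with $w\in\CC^3$. If $e_a$
are the coordinate vectors, then
\begin{equation}\label{eq:cart}
\sigma_1^a\ket w=w_a\ket{\rm s}+i\ket{e_a\times w},\qquad
\sigma_2^a\ket w=-w_a\ket{\rm s}+i\ket{e_a\times w}.
\end{equation}
The operator $6-h_*$ has eigenvalue $12$ on the singlet. On the triplet it acts as
\begin{equation}
2\begin{pmatrix}1&i&-i\\-i&2&i\\i&-i&3\end{pmatrix}.
\end{equation}
This matrix has eigenvalues $0,4,8$, with eigenvectors
\begin{equation}
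f_0=\tfrac1{\sqrt8}(1-2i,\,1+i,\,-1),\quad f_1=\tfrac12(1,\,1-i,\,1),\quad
f_2=\tfrac1{\sqrt8}(1,\,-1-i,\,-1+2i).
\end{equation}
So $-h_*$ has the unique ground state $\ket{f_0}$, and \eqref{eq:cart} gives $p_0=\frac14(1,2,3)$. The vectors
$z_k$ with entries $f_k^\dag(e_a\times f_0)$ are $z_1=\frac1{\sqrt8}(1+i,-1+i,1-i)$ and $z_2=\frac14(-i,2,i)$.
Therefore
\begin{equation}
\chi_0=\re\Big(\frac{z_1z_1^\dag}4+\frac{z_2z_2^\dag}8-\frac{f_0f_0^\dag}{12}\Big)
=\frac1{384}\begin{pmatrix}7&4&1\\4&28&-20\\1&-20&23\end{pmatrix}.
\end{equation}
The integer matrix has determinant $1152$. For $-h_*$ we have $M=-\diag(1,2,3)$ and $\vec a=-(1,1,1)$, so $T$ is
invertible. The vectors $u,Tu,T^2u$ are nonzero multiples of
\begin{equation}
(5,8,13),\qquad(5,-2,27),\qquad(3,-64,111).
\end{equation}
These three vectors have determinant $-344$. Hence $-h_*$ is regular.

\emph{Almost every interaction.} A swap-symmetric $h$ is the direct sum of a singlet energy and a Hermitian
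matrix on the triplet. Let $\Omega$ be the open set of those $h$ whose ground state is unique and lies in the
triplet. The members of $\Omega$ with a given ground state form a convex set, and the connected group
$\mathrm U(3)$ acts transitively on the possible ground states. So $\Omega$ is connected.

The function $\det T\cdot\det(u,Tu,T^2u)$ is real-analytic on $\Omega$ and nonzero at $-h_*$. Its zero set
therefore has measure zero. Almost every $h$ has a simple spectrum. For such $h$, the singlet cannot be both the
lowest and the highest state, so $h\in\Omega$ or $-h\in\Omega$.
\end{proof}

\section{Proof that full translation-invariance excludes strong universality}\label{app:nogo}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:nogo}}]
For $b\in\{0,1\}^n$, let
\begin{equation}
H_b=\sum_{j=1}^n(2n+2j+b_j)\ket1\!\bra1_j .
\end{equation}
All eigenvalues are integers. States with one excitation have energy at most $4n+1$, and states with more have
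energy at least $4n+6$. So if $b_j\ne b'_j$, then $E=2n+2j+b_j$ is an eigenvalue of $H_b$ at distance at least $1$
from the spectrum of $H_{b'}$.

Let $H'_b$ be a $(\Delta,\eta,\frac14)$-simulation of $H_b$. On the encoded subspace, $\mathcal E(H_b)$ has the same
set of eigenvalues as $H_b$. Thus $H'_b$ has an eigenvalue within $\frac14$ of $E$. Every eigenvalue of $H'_{b'}$ is
at distance at least $\frac34$ from $E$. This includes those above its cutoff, which is at least
$\|H_{b'}\|+2\ge E+1$. If the two simulators act on the same space, Weyl's inequality gives
\begin{equation}
\|H'_b-H'_{b'}\|\ge\tfrac12 .
\end{equation}

Suppose that every $H_b$ has a fully translation-invariant simulator with particle number and norm at most
$\rho\ge1$. There are at most $(2\rho)^D$ choices of box and boundary conditions. For each choice, the simulators,
including constant shifts, lie in a real vector space whose dimension is bounded by a constant $k$. In that space,
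the open norm balls of radius $\frac14$ around the simulators are disjoint, and they lie in the ball of radius
$\rho+\frac14$. Comparing volumes shows that there are at most $(1+4\rho)^k$ of them. Hence
\begin{equation}
2^n\le(2\rho)^D(1+4\rho)^k,
\end{equation}
which forces $\rho\ge\frac15\,2^{n/(D+k)}$.
\end{proof}

\end{document}
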